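# Rare Droplets and the Growth of Order in an Alloy: The Crossover near the Spinodal

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when the superlattice intensity departs from linear theory in a three-dimensional Ginzburg-Landau model with the four ordered variants of Cu₃Au. For weak noise $\eta$, we prove that the departure occurs when the action needed to create a droplet falls to $\frac{10}{3}\ln(1/\eta)$. This fixes the crossover time, the nonexponential growth law that follows it, and the temperature above the spinodal at which simple relaxation ends. The ordered volume fraction at the crossover is at most $\eta^{7/3-o(1)}$.

An alloy cooled suddenly through a first-order transition has to build long-range order out of thermal fluctuations [1]. The standard account of the first stage is the linear theory of Cahn, Hilliard and Cook (CHC). In it, the superlattice intensity relaxes to a plateau above the classical spinodal temperature $T_{sp}$ and grows exponentially below it.

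Cu₃Au does not follow this account close to $T_{sp}$. X-ray measurements [2] and the atomistic simulations of Chakraborty and Xi [3] find that simple relaxation ends above $T_{sp}$, and that simple exponential growth does not take its place. Near $T_{sp}$ the simulated intensity levels off and then turns upward. Reference [3] asked what fixes the time of this upturn, and suggested that it is the time at which the ordered domains percolate.

Earlier theory gives the scales involved. For a noise strength $\eta$, Binder's Ginzburg criterion [4] and the Unger-Klein barrier [5] place the crossover at a distance of order $\eta^{2/3}$ from the spinodal. Well below the spinodal, linear theory is expected to last for a time of order $\ln(1/\eta)$ [4,6], and rigorous results exist there for a symmetric scalar model [7]. Early transients have been analyzed without a cubic term [8] and about an evolving background [9]. Transient nucleation near a spinodal has been treated approximately in one dimension [10], and droplet-controlled quenches of Potts models have been simulated recently [11]. It is also known that peaks of a fluctuating field run away as bubbles in a cubic potential [12], and that growing droplets scatter strongly [13]. To our knowledge, none of these works gives a sharp time at which the intensity leaves the CHC curve near the spinodal.

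In this paper we obtain that time, with proof, as $\eta\to0$. We use the three-component time-dependent Ginzburg-Landau (TDGL) description of Cu₃Au [14], with equal radial and transverse stiffnesses. With the mobility, stiffness and cubic coefficient scaled to one,

$$F=\int\Big[\tfrac12|\nabla\psi|^2-\tfrac\epsilon2|\psi|^2-\psi_1\psi_2\psi_3+\tfrac{\lambda_1}{4}|\psi|^4+\tfrac{\lambda_2}{4}\sum_i\psi_i^4\Big]dx,\tag{1}$$

$$\partial_t\psi=-\delta F/\delta\psi+\sqrt{2\eta}\,\rho*\omega,\qquad \psi(0)=0 .\tag{2}$$

Here $\epsilon\propto T_{sp}-T$, $\lambda_1>0$, $\lambda_2\ge0$, and $\eta$ is $k_BT$ in these units. The $\omega_i$ are independent space-time white noises. The cutoff $\rho$ is a smooth, even, compactly supported probability density. In a periodic box of side $L$, the Bragg intensity and its CHC value are

$$S(t)=L^{-3}\Big\langle\Big(\int\psi_1\,dx\Big)^2\Big\rangle,\qquad S_{\rm lin}(t)=\eta\,\frac{e^{2\epsilon t}-1}{\epsilon}.\tag{3}$$

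We define the ordered fraction $f(t)$, generously, as the probability that $|\psi(x,t)|>\eta^{1/4}$.

The appropriate variables are

$$\Lambda=\ln(1/\eta),\qquad a=(\eta\Lambda)^{2/3},\qquad \epsilon=\theta a,\qquad t=s/a .\tag{4}$$

The answer is expressed through a deterministic problem on $\mathbb R^3$,

$$\partial_ru=\Delta u+\theta u+u^2+h,\qquad u(0)=0,\tag{5}$$

with $h$ square integrable in space and time. Put $Kg(r)=\int_0^re^{(r-r')(\Delta+\theta)}g(r')\,dr'$. Then $Kh$ is bounded in $H^1\subset L^6$, and $v=u-Kh$ solves $v=K(Kh+v)^2$. The function $v$ is bounded up to a blow-up time $T(h)\le\infty$. The least action for blow-up by time $s$ is

$$I(\theta,s)=\inf\big\{\tfrac34\|h\|_2^2:\ T(h)\le s\big\}.\tag{6}$$

We show below that $I$ is positive, finite, continuous and nonincreasing in $s$, and that

$$I(\theta,s)=s^{-3/2}I(\theta s,1),\qquad \lim_{s\to\infty}I(\theta,s)=A\max(-\theta,0)^{3/2}.\tag{7}$$

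Here $A=\int W^2$, where $W$ is the positive ground state of $\Delta W-W+W^2=0$. For $\epsilon<0$, $\Delta F=A|\epsilon|^{3/2}$ is the nucleation barrier of the cubic theory.

**Theorem.** *Fix $\theta\in\mathbb R$ and $s>0$ with $I=I(\theta,s)>1$. There is a constant $C_0$ such that, as $\eta\to0$, uniformly in $L\ge C_0/a$:*

*(a) if $I>10/3$, then $S(t)/S_{\rm lin}(t)\to1$;*

*(b) if $1<I<10/3$, then $S(t)=\eta^{I-3+o(1)}$, so that $S(t)/S_{\rm lin}(t)\to\infty$;*

*(c) $f(t)\le\eta^{I-1-o(1)}$.*

A rough count explains the exponents. Correlation volumes have density $a^{3/2}\approx\eta$, and each produces a droplet with probability $\eta^I$. A droplet grows at finite speed to a volume $t^3\approx\eta^{-2}$ and scatters as the square of that volume. Droplets therefore contribute $\eta^{I+1-4}$, to be compared with $S_{\rm lin}\approx\eta^{1/3}$.

Two consequences bear directly on Refs. [2,3]. (i) By Eq. (7), simple relaxation ends above $T_{sp}$, at the temperature where

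$$\Delta F=\tfrac{10}{3}\,k_BT\ln(1/\eta),\qquad\text{that is,}\qquad\theta=\theta_c=-(10/3A)^{2/3}.\tag{8}$$

For $\theta<\theta_c$, CHC theory holds for any fixed number of relaxation times. For $\theta_c<\theta<0$, relaxation is interrupted by growth at a finite $s$. For $\theta>0$, exponential growth is overtaken after a bounded number of e-foldings.

(ii) The crossover time is $t_\times=s_\times/a$, where $I(\theta,s_\times)=10/3$. By Eq. (7) this root is unique for $\theta\ge0$. It is also unique for all but countably many $\theta\in(\theta_c,0)$, since a monotone function has at most countably many plateaus. At the spinodal, with $I_0=I(0,1)$,

$$t_\times=\Big(\frac{3I_0}{10\,\eta\ln(1/\eta)}\Big)^{2/3},\qquad S(t)=\begin{cases}2\eta t\,[1+o(1)], & t/t_\times<1,\\ \eta^{-3+o(1)}e^{-I_0/(\eta t^{3/2})}, & 1<t/t_\times<(10/3)^{2/3}.\end{cases}\tag{9}$$

We begin the proof with the properties of $I$. Below, $c$ and $C$ denote positive constants independent of $\eta$. Replacing $h$ by $|h|$ only hastens blow-up, so we may take $h\ge0$ in Eq. (6). Small controls do not cause blow-up by time $s$, and large ones do, so $0<I<\infty$. The rescaling $u\to\mu u(\sqrt\mu\,x,\mu r)$ gives the first identity in Eq. (7).

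Multiplying $u$ and $h$ by $e^{|\theta'-\theta|s+(\theta'-\theta)r}\ge1$ produces a subsolution for the parameter $\theta'$. Hence $I(\theta',s)\le e^{4|\theta'-\theta|s}I(\theta,s)$, and with the scaling identity this gives continuity. Since $I$ is nonincreasing in $\theta$, it tends to zero as $s\to\infty$ when $\theta\ge0$.

For $\theta<0$ we scale to $\theta=-1$ and use the energy $E=\int(\frac12|\nabla u|^2+\frac12u^2-\frac13u^3)$. Its mountain-pass level is $E(W)=A/3$, and Eq. (5) gives $dE/dr\le\frac14\int h^2dx$. An action below $A$ therefore keeps $u$ in the potential well, where it is bounded in $H^1$, so $v=Ku^2$ stays bounded. Conversely, the unforced solution starting at $(1-\delta)W$ decays, and the one starting at $(1+\delta)W$ blows up [15]. Following the first backward in time costs an action of at most $A$. Joining it to $0$ and to $(1+\delta)W$ by linear interpolation costs arbitrarily little. This proves Eq. (7).

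We also need the fact that large solutions are locally flat:

(F) *Let $h_k\ge0$ be bounded in $L^2$, and let $\sup_xv_k$ first reach $M_k\to\infty$ at a time $r_k\le s$. For every $R$ and all large $k$, $v_k(r_k)\ge M_k/2$ on some ball of radius $R/\sqrt{M_k}$.*

To see this, choose $x_k$ with $v_k(x_k,r_k)\ge M_k-1$ and consider $M_k^{-1}v_k(x_k+x/\sqrt{M_k},\,r_k+r/M_k)$. These functions lie in $[0,1]$, and the rescaled $Kh_k$ is $O(M_k^{-3/4})$ in $L^6$. The $r_k$ are bounded below by local existence. By parabolic regularity, a subsequence converges locally uniformly to a solution of $\partial_ru=\Delta u+u^2$ on $\mathbb R^3\times(-\infty,0]$ with $u(0,0)=1$. Every nonnegative classical solution on this domain is independent of $x$ [16], which proves (F).

It follows that, for $J<I(\theta,s)$, all controls of action at most $J$ obey a common bound $v\le M_J$ on $[0,s]$. Otherwise, apply (F) with $R=10$ and test $\partial_rv\ge\Delta v+\theta v+v^2$ against the first Dirichlet eigenfunction of the ball. This gives blow-up by time $s+C/M_k$, contradicting the continuity of $I$.

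We next reduce the theorem to $L=C_0/a$. Itô's formula gives

$$L^{-3}\Big\langle\int|\psi|^q\,dx\Big\rangle\le C_q\tag{10}$$

for every $q$, uniformly in $t$ and $L$, even if a bounded force is added to Eq. (2). Let $\psi^{x,R}$ solve Eq. (2) on $\mathbb R^3$ with $\omega$ switched off outside the ball of radius $R<L/2$ about $x$. The Hessian of the potential in Eq. (1) is bounded below. Itô's formula and Gronwall's inequality therefore give

$$\Big\langle\int e^{-|y-x|}\,|\psi-\psi^{x,R}|^2\,dy\Big\rangle\le Ce^{Ct-R/2}.$$

The law of $\psi^{x,R}$ does not depend on $L$, and fields built from disjoint balls are independent. Take $C_0$ large. Covariances of unit-cell averages then decay exponentially beyond the distance $C_0/4a$. At shorter distances they are independent of $L$ up to $O(e^{-c/a})$. The same therefore holds for $S$. Likewise, (c) follows for all $L$ once it is proved at $L=C_0/a$ with the threshold $\eta^{1/4}/2$.

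The rescaled field $\phi(x,r)=a^{-1}\psi(x/\sqrt a,r/a)$ now lives on a torus of side $\ell=C_0a^{-1/2}$, with $\ell^3=\eta^{-1+o(1)}$. It obeys

$$\partial_r\phi=\Delta\phi+\theta\phi+B(\phi)-aQ(\phi)+\sqrt{2/\Lambda}\;\rho_a*\omega .\tag{11}$$

Here $\rho_a$ is the cutoff at scale $\sqrt a$, and $Q_i(y)=y_i(\lambda_1|y|^2+\lambda_2y_i^2)$. For distinct $i,j,l$ we put $B_i(y,y')=\frac12(y_jy'_l+y_ly'_j)$, and $B(y)=B(y,y)$.

Following Da Prato and Debussche [17], we split off the Gaussian field $Z(\omega)=\sqrt{2/\Lambda}\,K\rho_a*\omega$. Let $\|\cdot\|_\alpha$ be the Hölder-Besov norm of exponent $\alpha$. We use the standard estimates [18]

$$\|gg'\|_{-0.6}\le C\|g\|_{-0.6}\|g'\|_{0.7},\qquad\|e^{r\Delta}g\|_\alpha\le Cr^{-(\alpha-\alpha')/2}\|g\|_{\alpha'}\quad(\alpha\ge\alpha',\ r\le s).\tag{12}$$

With a fixed smooth bump $\beta$, define the local norm $\|g\|_{\alpha,x}=\sup_y(1+|y-x|)^{-1}\|\beta(\cdot-y)g\|_\alpha$, and similarly $\|g\|_{\infty,x}$. Put

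$$N_x=\sup_{r\le s}\big(\|Z\|_{-0.6,x}+a^{0.3}\|Z\|_{\infty,x}\big),\qquad N'_x=\sup_{r\le s}\|B(Z)\|_{-1.2,x}.$$

The covariance of $Z$ is at most $C\Lambda^{-1}(|x-y|+\sqrt a)^{-1}$. The components of $B(Z)$ are products of independent fields, so they are already Wick ordered. The standard bounds for the three-dimensional Gaussian field and its Wick square [19] give $\langle N_x^2\rangle\le C\Lambda^{-1}$ and $\langle N_x'^2\rangle\le C\Lambda^{-2}$, uniformly in $a$ and $\ell$.

Any linear function $X$ of the noise satisfies $X(k)=\langle X(\omega)\,(\omega,k)\rangle$, so $\|X(k)\|\le\|k\|_2\langle\|X\|^2\rangle^{1/2}$ in any seminorm. Apply this to $Z_jZ_l$ with $Z_j$ held fixed. It shows that

$$N''_x=\sup_{\|k\|_2\le1}\ \sup_{r\le s}\|B(Z(\omega),Z(k))\|_{-1.2,x}$$

satisfies $\langle N_x''^2\rangle\le C\Lambda^{-2}$. A second application bounds $B(Z(k))$ by $C\|k\|_2^2/\Lambda$ in the same norm.

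For large $C$, the event $\Omega_x=\{N_x\le C\Lambda^{-1/2},\ N_x'+N_x''\le C\Lambda^{-1}\}$ has probability at least $1/2$. Let $\mathcal G_J$ be the event that, at every point $x$ of a unit grid,

$$\omega=\omega_x+k_x\quad\text{with}\quad\omega_x\in\Omega_x,\quad\|k_x\|_2^2\le2J\Lambda .$$

Borell's inequality states that a set of Gaussian measure at least $1/2$, enlarged by the $L^2$ ball of radius $R$, has measure at least $1-e^{-R^2/2}$ [20]. This is a standard route to large deviations for such equations [21]. It gives

$$P(\mathcal G_J^c)\le C\ell^3\eta^J=\eta^{J-1+o(1)}.\tag{13}$$

On $\mathcal G_J$, the global norms $\|Z\|_{-0.6}$, $a^{0.3}\|Z\|_\infty$ and $\|B(Z)\|_{-1.2}$ are bounded. Moreover $Z=Z(\omega_x)+Kh_x$, where $h_x=\sqrt{2/\Lambda}\,\rho_a*k_x$ and $\frac14\|h_x\|_2^2\le J$. Around $x$, every term of $Z$ or $B(Z)$ that contains $\omega_x$ tends to zero.

We claim that for $1<J<I$ and small $\eta$, the remainder $V=\phi-Z$ satisfies

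$$\sup_{r\le s}\|V\|_{0.7}\le C\ \text{ on }\mathcal G_J,\qquad\sup_{r\le s}\|\phi\|_{-0.6,x}\to0\ \text{ in probability for each }x.\tag{14}$$

The remainder solves

$$V=K\big[B(Z)+2B(Z,V)+B(V)-aQ(Z+V)\big].$$

Let $\tau$ be the first time at which $\sup|V|=\sqrt3M_J+1$. Up to $\tau$, the last term is $O(a^{0.1})$. Equation (12) and Gronwall's inequality then bound $\|V\|_{0.7}$ and a Hölder norm of $V$ in time.

Suppose that $\tau\le s$ along a sequence $\eta\to0$, and move the origin to the grid point $x$ nearest the maximum. Along a subsequence, $h_x$ converges weakly on compact sets to some $h$ with $\frac14\|h\|_2^2\le J$. Also $Kh_x$ converges in $L^2_{\rm loc}$, and $V$ converges locally uniformly. The global bounds allow us to pass to the limit under $K$, so the limit solves $V=KB(Kh+V)$.

Since $|B(y)|\le|y|^2/\sqrt3$, the function $|V|/\sqrt3$ is a subsolution of the scalar problem with control $|h|/\sqrt3$. That control has action at most $J$. Thus $|V|\le\sqrt3M_J$, a contradiction, and the first part of Eq. (14) follows. With probability tending to one, $\mathcal G_J$ occurs and $N_x,N'_x\le\Lambda^{-1/4}$. The same argument then applies with $h=0$ and gives the second part.

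On $\mathcal G_J$ we have $|\psi|\le Ca^{0.7}\ll\eta^{1/4}$ everywhere. Letting $J\uparrow I$ in Eq. (13) proves (c).

To bound the intensity from above, put $X=\int V_1(x,s)\,dx$ and fix $1<J<J'<I$. Let $\chi=\max(1-{\rm dist}_{L^2}(\omega,\mathcal G_J),0)$. This cutoff is Lipschitz with constant one, equals one on $\mathcal G_J$, and vanishes outside $\mathcal G_{J'}$ for small $\eta$. Reversing the signs of $\omega_1$ and $\omega_2$ shows that $\langle\chi X\rangle=0$.

The derivative of $X$ with respect to the noise is $DX=\sqrt{2/\Lambda}\,\rho_a*(p-p_0)$, where $p_0=e^{\theta(s-r)}(1,0,0)$ and

$$-\partial_rp=\Delta p+\theta p+2B(\phi,p)-aQ'(\phi)p,\qquad p(s)=(1,0,0).$$

On $\mathcal G_{J'}$ we have $aQ'(\phi)=O(a^{0.4})$, and Eqs. (12) and (14) bound $\|p\|_{0.7}$. Duhamel's formula and the second part of Eq. (14) then give $p-p_0\to0$ in probability, uniformly in the point considered. Hence $\langle\chi^2\|DX\|_2^2\rangle=o(\ell^3/\Lambda)$.

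The Gaussian Poincaré inequality, ${\rm Var}\,Y\le\langle\|DY\|_2^2\rangle$ [20], now yields

$$\langle\chi^2X^2\rangle\le o(\ell^3/\Lambda)+C\ell^6P(\mathcal G_J^c).$$

Equation (10) and Hölder's inequality give $\langle(1-\chi)^2X^2\rangle\le C_q\,a^{-2}\ell^6P(\mathcal G_J^c)^{1-2/q}$ for every $q>2$. Finally, $S=a^{1/2}\ell^{-3}\langle(\int\phi_1)^2\rangle$. The same expression with $Z$ in place of $\phi$ equals $S_{\rm lin}$, which is of order $a^{1/2}/\Lambda$. Letting $J\uparrow I$ and $q\to\infty$, we obtain

$$\big(\sqrt S-\sqrt{S_{\rm lin}}\big)^2\le o(S_{\rm lin})+\eta^{I-3-o(1)}.\tag{15}$$

This proves (a) and the upper bound in (b).

For the lower bound we must create a droplet and show that it grows as a single variant through the noisy background. Fix $J\in(1,I)$ and $\gamma>0$. Choose $\delta$ so small that $I(\theta,s-\delta)<I+\gamma$. The further smallness conditions on $\delta$ below do not depend on the control. Take $h\ge0$ with action below $I+\gamma$, delayed so that $T(h)=s-\delta$.

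By (F), there is a time $s_0\in(s-2\delta,s-\delta)$ at which $u\ge v\ge M'$ on a ball of radius $R'/\sqrt{M'}$, with $M'$ and $R'$ as large as we wish. Before blow-up, $v$ depends continuously on $h$. We may therefore take $h$ smooth, nonnegative and compactly supported in $\mathbb R^3\times(0,s_0)$.

Let $\mathbf 1=(1,1,1)$, and shift the noise by $k=\sqrt{\Lambda/2}\,h\mathbf 1$. Then $\frac12\|k\|_2^2\le(I+\gamma)\Lambda$. Write $b=\phi(\omega)$ and $w=\phi(\omega+k)-b$, so that

$$\partial_rw=\Delta w+\theta w+2B(b,w)+B(w)-a[Q(b+w)-Q(b)]+\rho_a*h\,\mathbf 1.\tag{16}$$

We work on $\mathcal G_J$. There $a|b|\le Ca^{0.7}$, and the maximum principle for $|w|$ gives $|w|\le C/a$, with $C$ independent of $h$. On $[0,s_0]$ the solution $u$ is smooth and has Gaussian decay, so it can be periodized with negligible error. By Eq. (14), $\|B(b,u\mathbf 1)\|_{-0.6}\to0$ in probability. Equation (12) and Gronwall's inequality then give $\|w(s_0)-u(s_0)\mathbf 1\|_\infty\to0$ in probability.

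After $s_0$ we remove the rough coefficient $b$ by a matrix version of the Hairer-Labbé substitution [22]. Let the columns of $U$ solve $\partial_rU=\Delta U+\theta U+2B(b,U)$, with $U(s_0)={\rm Id}$. Equation (12) gives $\|U-{\rm Id}\|_{1.2}\le C\delta^{0.1}$ on $[s_0,s]$. Setting $w=Uy$, we find

$$\partial_ry-\Delta y=2U^{-1}\nabla U\cdot\nabla y+U^{-1}B(Uy)-aU^{-1}[Q(b+Uy)-Q(b)].$$

Since $a|y|\le C$ and $a|b|^2\le Ca^{0.4}$, this has the form

$$\partial_ry-\Delta y=B(y)-aQ(y)+\mathcal E,\qquad|\mathcal E|\le\sigma\big(|\nabla y|+|y|+|y|^2\big),\tag{17}$$

where $\sigma$ is as small as we wish when $\delta$ and $\eta$ are small.

No comparison principle is available for this system. In the spirit of the method of invariant convex regions [23], we replace it by a scalar inequality for

$$\Phi(y)=e\cdot y-\kappa\big[|y|-\ln(1+|y|)\big],\qquad e=\mathbf 1/\sqrt3,\tag{18}$$

with $\kappa<1$ fixed close to one. This function is concave, with

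$$\Phi'=e-\frac{\kappa y}{1+|y|},\qquad-\Phi''\ge\frac{\kappa}{(1+|y|)^2},\qquad\Phi'\cdot y\le\Phi .$$

Write $y=n\mathbf 1+m$ with $m\perp\mathbf 1$. If $\Phi\ge-2$ and $|y|$ exceeds a large constant $R_0$, then $n>0$, and $|m|/n$ is as small as we wish by the choice of $\kappa$ and $R_0$. In this narrow cone,

$$e\cdot B=\sqrt3\,n^2-\frac{|m|^2}{2\sqrt3},\qquad\frac{y\cdot B}{|y|}=\sqrt3\,n^2-\frac{2|m|^2}{\sqrt3}+O(|m|^3/n).$$

Hence $0\le y\cdot B/|y|\le e\cdot B$, and $\Phi'\cdot B\ge(1-\kappa)\,e\cdot B\ge\frac12(1-\kappa)|y|^2$.

For the quartic term, write $Q=(\lambda_1+\lambda_2/3)|y|^2y+\lambda_2\tilde Q$, with $\tilde Q_i=y_i^3-|y|^2y_i/3$. Then

$$e\cdot\tilde Q=\frac{2}{\sqrt3}\,n|m|^2+O(|m|^3),\qquad\frac{y\cdot\tilde Q}{|y|}=\frac{4}{\sqrt3}\,n|m|^2+O(|m|^3).$$

So $\Phi'\cdot\tilde Q\le0$ in the cone, and $\Phi'\cdot Q\le(\lambda_1+\lambda_2/3)|y|^2\Phi$.

The curvature of $\Phi$ absorbs the gradient in $\mathcal E$, because $|\Phi'|\le2$ and

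$$2\sigma|\nabla y|\le\frac{\kappa|\nabla y|^2}{(1+|y|)^2}+\frac{\sigma^2(1+|y|)^2}{\kappa}.$$

For $|y|\le R_0$ the remaining terms are bounded. Using $|\Phi|\le2|y|$, we conclude that for small $\sigma$,

$$\partial_r\Phi-\Delta\Phi\ge c_2\Phi^2-C_2\qquad\text{wherever }-2\le\Phi\le c_1/a .\tag{19}$$

The constants depend only on $\lambda_1$ and $\lambda_2$.

With probability tending to one, $\Phi\ge(1-\kappa)u-1$ everywhere at time $s_0$. We take $2C_2\delta<1$. The minimum principle then shows that $H=\Phi+1+C_2(r-s_0)$ stays nonnegative up to time $s$. Wherever $H\le c_1/a$, it satisfies $\partial_rH-\Delta H\ge c_2(H-2)_+^2$.

Choose $c_3>0$ so that the bistable function $g(z)=c_3z(z-\frac34)(4-z)$ lies below $c_2(z-\frac12)_+^2$ on $[0,4]$. Its integral over $[0,4]$ is positive. By the Aronson-Weinberger spreading theorem [24], there are $R,T,c>0$ with the following property. The solution of $\partial_rz=\Delta z+g(z)$ starting from the indicator of a ball of radius $R$ satisfies $z\ge2$ on the concentric ball of radius $R+cr$, for all $r\ge T$. For $4\le M\le c_1/4a$, the function $Mz(\sqrt M\,x,Mr)$ is a subsolution of the inequality for $H$.

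Thus, if $H\ge M$ on a ball of radius $R/\sqrt M$, then $H\ge2M$ on that ball after a time $T/M$. Our choice of $s_0$ provides such a ball with $M\ge4$ and $2T/M\le\delta/2$. Repeated doubling brings $M$ to order $1/a$ within a time $\delta/2$. In the remaining time, which exceeds $\delta/2$, the last subsolution spreads to a radius $c\delta a^{-1/2}$. This is a fixed fraction of $\ell$.

On the set $\Phi\ge-2$ we have $|y|\le2e\cdot y+C$, so $e\cdot w\ge\Phi/2-C$ for small $\delta$. Consequently $\int e\cdot w(s)\,dx\ge c\ell^3/a$ with probability tending to one. Let $Y$ be the spatial mean of $e\cdot\psi(t)$. We have $\langle Y(\omega)\rangle=0$ by symmetry, and Eq. (10) controls the exceptional event. Therefore

$$\langle Y(\omega+k)\rangle\ge c>0.\tag{20}$$

It remains to sum over the positions of the droplet. The torus holds at least $c\ell^3$ translates $k_j$ of $k$ with disjoint supports. The Gaussian variables $(\omega,k_j)$ are independent. The conditional means $Y_j=\langle Y\,|\,(\omega,k_j)\rangle$ are therefore orthogonal projections of $Y$ onto mutually orthogonal subspaces, and $\langle Y^2\rangle\ge c\ell^3\langle Y_1^2\rangle$.

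The Cameron-Martin formula, Eq. (20) and Hölder's inequality give, for every $q>2$,

$$c\le\big\langle Y_1e^{(\omega,k_1)-\|k\|_2^2/2}\big\rangle\le\langle|Y_1|^q\rangle^{1/q}\exp\frac{\|k\|_2^2}{2(q-1)}.$$

All moments of $Y_1$ are bounded by Eq. (10), so $\langle|Y_1|^q\rangle\le C_q\langle Y_1^2\rangle^{1-1/q}$. Hence

$$\langle Y_1^2\rangle\ge c_q\,\eta^{(I+\gamma)q^2/(q-1)^2}.$$

By symmetry $S=L^3\langle Y^2\rangle$, and $L^3\ell^3=\eta^{-3+o(1)}$. Letting $q\to\infty$ and $\gamma\to0$ gives $S\ge\eta^{I-3+o(1)}$. This completes the proof of the theorem.

The real-space picture at the crossover differs from the one proposed in Ref. [3]. By (c), the intensity turns upward when the ordered fraction is at most $\eta^{7/3-o(1)}$. By Eq. (13), a periodic box of side $C_0/a$ then typically contains no ordered point at all, although its mean intensity agrees with that of an arbitrarily large sample. At weak noise the upturn is therefore produced by rare droplets, before the ordered domains percolate.

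The result has limits. It is asymptotic in $\eta$, so it supplies no numerical prediction for Cu₃Au or for a simulation box thirty lattice constants wide. It concerns the exact Bragg point, which in this limit has no relaxational stage below $T_{sp}$, whereas Ref. [3] also averaged over neighboring wavevectors. The derivation of Eq. (19) uses equal stiffnesses. We have not treated the measured anisotropy or atomistic exchange dynamics.

To conclude, the breakdown of linear theory on both sides of the spinodal is governed in this model by the single condition $I(\theta,s)=10/3$. It answers the timescale question of Ref. [3] at weak noise, and it replaces the Ginzburg estimate by the sharp laws (8) and (9). For an interaction range $\xi_0$, with $\eta\propto\xi_0^{-3}$, simple relaxation ends at a barrier of $10\,k_BT\ln\xi_0$ to leading order. At the spinodal the crossover time is proportional to $\xi_0^2/(\ln\xi_0)^{2/3}$.
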